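# Self-normalized two sample inference for covariance operators with a diverging number of principal components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Shao (2015) proposed a self-normalized (SN) test for the equality of the covariance operators of two functional time series. The test uses $K$ estimated principal components and has dimension $d=K(K+1)/2$. They derived its null distribution for fixed $d$ and asked whether the approximation remains valid when $d$ diverges more slowly than the sample size $N$. We show that the answer is no and that the threshold is $N^{2/3}$. For a broad class of weakly dependent processes, the approximation is valid when $d=o(N^{2/3})$. For Gaussian autoregressions we compute the size distortion when $d$ is of order $N^{2/3}$, and show that the size tends to one beyond that order. We also obtain the local power function and a central limit theorem for the reference distribution.

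## 1. Introduction

The second-order structures of two functional samples are usually compared after projection on leading principal components. For dependent data, Zhang and Shao [18] studentized the projected difference by the SN method of Lobato [12] and Shao [15], which is closely related to the test of Kiefer, Vogelsang and Bunzel [11]. Their Theorem 3.1 gives a pivotal limit $W_d$ for fixed $K$. Since $d$ is quadratic in $K$, it is often large in practice. They therefore asked whether the Kolmogorov distance between the statistic and $W_d$ vanishes when $d\to\infty$ and $d/N\to0$.

Several related problems have been studied. Fremdt *et al.* [6] allowed an increasing number of projections in tests for mean functions. Pan and Zhou [14] treated Hotelling's statistic in high dimension for independent data. Dette, Kokot and Volgushev [4], Wang and Shao [17], and Y. Zhang and Shao [19] developed SN tests for functional or high-dimensional series, all with scalar normalizers. The last paper was motivated by the size distortion of the matrix-normalized statistic in moderate dimension. The sequential coupling of Mies and Steland [13] is informative for dependent data up to dimension about $N^{1/4}$. We know of no result for the matrix-normalized SN statistic with diverging $d$.

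In this paper we answer the question of [18] for the original statistic, with estimated eigenfunctions and possibly unequal sample sizes. We write the reciprocal of the statistic as an entry of an inverse operator and interpolate between the data and Brownian motion.

Several ingredients are borrowed. Carrying a priori bounds through a comparison by smooth cutoffs follows Tao and Vu [16]. Cumulant expansions for dependent arrays are used by Erdős, Krüger and Schröder [5]. The Gaussian calculation is related to the work of Dereziński *et al.* [3] and uses a device of Halko, Martinsson and Tropp [7]. The treatment of eigenfunctions is in the spirit of the relative perturbation theory of Jirak and Wahl [9, 10].

## 2. Methodology

Let $\{X_t\}_{t=1}^{N_1}$ and $\{Y_t\}_{t=1}^{N_2}$ be mean zero stationary series in a separable Hilbert space, with covariance operators $C_X$ and $C_Y$. Put $N=N_1+N_2$ and $\gamma_i=N_i/N$. Let $\hat C_{X,m}=m^{-1}\sum_{t\le m}X_t\otimes X_t$, where $(x\otimes y)f=\langle y,f\rangle x$, and define $\hat C_{Y,m}$ likewise. Let $\hat\phi_1,\dots,\hat\phi_K$ be the leading eigenfunctions of $\gamma_1\hat C_{X,N_1}+\gamma_2\hat C_{Y,N_2}$. The statistic of [18] is
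$$
G_N=N\hat\alpha_N'\Big\{N^{-2}\sum_{k\le N}k^2(\hat\alpha_k-\hat\alpha_N)(\hat\alpha_k-\hat\alpha_N)'\Big\}^{-1}\hat\alpha_N,
$$
$$
\hat\alpha_k=\operatorname{vech}\big(\langle(\hat C_{X,\lfloor k\gamma_1\rfloor}-\hat C_{Y,\lfloor k\gamma_2\rfloor})\hat\phi_i,\hat\phi_j\rangle\big)_{i,j\le K}.
$$
Terms with an empty subsample are omitted, and $G_N=\infty$ if the normalizer is singular. The statistic depends on $\hat\phi_1,\dots,\hat\phi_K$ only through their span.

For a standard Brownian motion $\mathbb B$ in $\mathbb R^d$ and a vector $\boldsymbol\delta$ of length $\delta$, set
$$
W_d(\delta)=(\mathbb B(1)+\boldsymbol\delta)'\Big\{\int_0^1(\mathbb B(s)-s\mathbb B(1))(\mathbb B(s)-s\mathbb B(1))'\,ds\Big\}^{-1}(\mathbb B(1)+\boldsymbol\delta).
$$
The test rejects $C_X=C_Y$ when $G_N$ exceeds the upper $\alpha$-quantile $w_{d,\alpha}$ of $W_d=W_d(0)$. We write $\Phi$ for the standard normal distribution function and $z_\alpha$ for its upper $\alpha$-quantile.

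## 3. Theoretical results

We use the dependence measure of Hörmann and Kokoszka [8].

**Definition 3.1.** A Bernoulli shift is a sequence $Z_t=f(\varepsilon_t,\varepsilon_{t-1},\dots)$ with i.i.d. $\varepsilon_t$. Its $m$-dependent version $Z_t^{(m)}$ is obtained by replacing $\varepsilon_{t-m},\varepsilon_{t-m-1},\dots$ with independent copies, drawn afresh for each $t$.

The law of the data may depend on $N$, but the constants below may not. Let $(\lambda_j,\phi_j)$ be the eigenpairs of $\gamma_1C_X+\gamma_2C_Y$, with $\lambda_1\ge\lambda_2\ge\dots>0$. Define the standardized scores $x_t=(\lambda_j^{-1/2}\langle X_t,\phi_j\rangle)_{j\ge1}$, and $y_t$ likewise. Infinite matrices are split into blocks $11,12,21,22$ at index $K$.

**Assumption 3.1.** Either (I) $\{X_t\}$ and $\{Y_t\}$ are independent Bernoulli shifts and $N_1\asymp N_2$, or (II) $\{(X_t,Y_t)\}$ is a Bernoulli shift and $N_1=N_2$.

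In case (I), let $\omega$ be the sum of the long run covariance operators of $\gamma_1^{-1/2}(x_tx_t')_{11}$ and $\gamma_2^{-1/2}(y_ty_t')_{11}$. In case (II), let it be the long run covariance operator of $\sqrt2(x_tx_t'-y_ty_t')_{11}$. It acts on symmetric $K\times K$ matrices, which we identify isometrically with $\mathbb R^d$.

**Assumption 3.2.** We have $\omega\ge cI$ for some $c>0$. For all $q\ge2$, $m\ge1$ and finitely supported symmetric $M$,
$$
\|x_t'Mx_t-Ex_t'Mx_t\|_{L^q}+m^q\|x_t'Mx_t-x_t^{(m)\prime}Mx_t^{(m)}\|_{L^q}\le C_q\|M\|_F,
$$
and the same holds for $y_t$.

**Assumption 3.3.** For some $\beta>0$ and all $j\le K<k$, we have $\lambda_j>\lambda_k$ and
$$
r_{kj}:=\frac{\lambda_k}{\lambda_j-\lambda_k}\le C\,\frac{K}{k-j}\Big(\frac Kk\Big)^{\beta}.
$$

The moment condition follows from the usual inequalities for quadratic forms when $x_t$ is a linear process whose innovations have independent entries with uniformly bounded moments and whose coefficients decay faster than every power in operator norm. Assumption 3.3 holds whenever $j^{1+\beta}\lambda_j$ is nonincreasing. It covers both polynomial and geometric decay.

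To describe local alternatives, put $D=\sqrt N(Ex_0x_0'-Ey_0y_0')$ and $\delta^2=\|\omega^{-1/2}D_{11}\|_F^2$. Under the null, $D=0$.

**Theorem 3.1.** *Suppose Assumptions 3.1–3.3 hold, $d\to\infty$, $d=o(N^{2/3})$ and $\|D\|_F^2=O(\sqrt d)$. Then*
$$
\sup_x|P(G_N\le x)-P(W_d(\delta)\le x)|\to0,\qquad P(G_N>w_{d,\alpha})=\Phi\Big(\frac{\delta^2}{2\sqrt d}-z_\alpha\Big)+o(1).
$$

The condition on $d$ is equivalent to $K=o(N^{1/3})$. The next result shows that it cannot be weakened.

**Theorem 3.2.** *Let $N_1=N_2$. Let $\{X_t\}$ and $\{Y_t\}$ be independent copies of $\sum_j2^{-j/2}x_{tj}\phi_j$, where the $\{x_{tj}\}_t$ are independent standard Gaussian AR(1) series with coefficient $\rho$, $0<|\rho|<1$. Suppose $d\to\infty$, $d\le N^{1-\epsilon}$ for some $\epsilon>0$, and $d^{3/2}/N\to c\in[0,\infty]$. Then*
$$
P(G_N>w_{d,\alpha})\to\Phi\Big(\frac{8c\rho^2}{1-\rho^4}-z_\alpha\Big).
$$

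This model satisfies the null hypothesis and Assumptions 3.1–3.3. In the stated range, the test therefore has asymptotic level $\alpha$ if and only if $d=o(N^{2/3})$.

Both theorems use the following description of the reference distribution.

**Proposition 3.1.** *If $d\to\infty$ and $\delta^2=O(\sqrt d)$, then*
$$
\frac{W_d(\delta)-4d^2}{8d^{3/2}}-\frac{\delta^2}{2\sqrt d}\to^dN(0,1).
$$

An infeasible test based on an exact $\chi^2_d(\delta^2)$ variable has power $\Phi(\delta^2/\sqrt{2d}-z_\alpha)+o(1)$. The price of self-normalization in high dimension is thus a factor $\sqrt2$ in sample size.

Our argument also covers Lobato's statistic for a mean, under conditions that are invariant under linear transformations.

**Theorem 3.3.** *Let $Z_t$ be a Bernoulli shift in $\mathbb R^d$ with mean $\mu$ and nonsingular long run covariance $\Omega$. Suppose that for all $a$, $m$ and $q$,*
$$
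\|a'(Z_t-\mu)\|_{L^q}+m^q\|a'(Z_t-Z_t^{(m)})\|_{L^q}\le C_q(a'\Omega a)^{1/2}.
$$
*Let $V=n^{-2}\sum_{k\le n}S_kS_k'$ with $S_k=\sum_{t\le k}(Z_t-\bar Z)$. If $d\to\infty$, $d=o(n^{2/3})$ and $\delta^2=n\mu'\Omega^{-1}\mu=O(\sqrt d)$, then the conclusions of Theorem 3.1 hold for $n\bar Z'V^{-1}\bar Z$.*

**Remark 3.1.** Our moment and dependence conditions are stronger than those that [18] needs for fixed $K$, and we have not tried to minimize them. We do not treat the tests in [18] for eigenvalues and eigenfunctions.

## 4. Numerical studies

Scenario A in Table 1 of [18] uses Gaussian AR(1) scores with $\rho=0.5$. That design has finite rank, so the following comparison is only an illustration. We evaluate the formula of Theorem 3.2 at $c=d^{3/2}/N$ and $\alpha=5\%$. Entries are sizes in percent.

| $N_1=N_2$ | | $K=1$ | $2$ | $3$ | $4$ | $5$ |
|---|---|---|---|---|---|---|
| 100 | Reported in [18] | 4.3 | 5.7 | 6.8 | 8.7 | 14.3 |
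| | Theorem 3.2 | 5.1 | 5.6 | 6.8 | 9.6 | 15.3 |
| 200 | Reported in [18] | 4.7 | 5.7 | 4.6 | 7.0 | 8.0 |
| | Theorem 3.2 | 5.1 | 5.3 | 5.9 | 7.0 | 9.1 |

Every reported size is within two Monte Carlo standard errors of the formula.

## Appendix: Proofs

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{\rm tr}$ for the operator, Hilbert–Schmidt and trace norms. Section A.1 treats Gaussian data. Sections A.2–A.5 compare general data with Gaussian data, and Section A.6 handles the estimated eigenfunctions. The theorems are proved in Section A.7.

### A.1. The Gaussian statistic

**Lemma A.1.** *Let $b_1,b_2,\dots$ be i.i.d. centered Gaussian vectors in a Hilbert space, with covariance $\mathcal C$ (depending on $d$) and eigenvalues $\mu_1\ge\mu_2\ge\cdots$. Put $\Psi(x)=\sum_jx\mu_j/(1+x\mu_j)$. Suppose $\mu_j\le Cj^{-2}$ for $j\ge d/8$, $\mu_{3d}\ge cd^{-2}$, and $\Psi(4y^2d^2)/d\to y$ for every $y>0$. Let $P_k$ project onto $\{b_1,\dots,b_k\}^\perp$, and let $\Psi(x_d)=d$. Then*
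$$
\sqrt d\,\big(x_d|P_{d-1}b_d|^2/d-1\big)\to^dN(0,2),\qquad\|P_{d-1}\mathcal CP_{d-1}\|=O_p(d^{-2}).
$$

*Proof.* For $d/2\le k\le2d$, put $Q_k=\mathcal C^{1/2}P_k\mathcal C^{1/2}$, $t_k=\operatorname{tr}Q_k$ and $s_k=\operatorname{tr}Q_k^2$.

Split $\mathcal C$ after its first $\lfloor d/4\rfloor$ eigenvalues and write $(b_1,\dots,b_k)=\mathcal C_1^{1/2}Z_1+\mathcal C_2^{1/2}Z_2$ with standard Gaussian $Z_1,Z_2$. As in [7], $P_k\mathcal C_1^{1/2}=-P_k\mathcal C_2^{1/2}Z_2Z_1^+$. Standard Gaussian bounds show that $\|\mathcal C_2^{1/2}Z_2\|$ and $\|Z_1^+\|$ are $O(d^{-1/2})$ in every $L^q$. Since also $Q_k\le\mathcal C$, we get
$$
\|Q_k\|=O(d^{-2}),\qquad t_k=O(d^{-1}),\qquad s_k=O(d^{-3})\quad\text{in every }L^q .
$$
Write $b_{k+1}=\mathcal C^{1/2}\zeta$ and $Y=|P_kb_{k+1}|^2=\zeta'Q_k\zeta$. By interlacing, the top $d$ eigenvalues of $Q_k$ are at least $\mu_{3d}$, so $Y\ge cd^{-2}\chi_d^2$. From $Q_{k+1}=Q_k-Q_k\zeta\otimes Q_k\zeta/Y$ we obtain
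$$
t_k-t_{k+1}=s_k/t_k+O_{L^2}(d^{-5/2}).\tag{A.1}
$$
The Efron–Stein inequality now gives $\operatorname{Var}t_k=O(d^{-4})$.

Let $x=(k+1)/Et_k$, $S=(I+x\mathcal C)^{-1}$ and $X=\zeta'SQ_k\zeta$. Deleting one $b_i$ changes $\operatorname{tr}SQ_k$ by $O_{L^2}(d^{-2})$. Hence $X$ and $Y$ have variances $O(d^{-3})$. Together with the lower bound on $Y$, this gives $E(X/Y)=EX/EY+O(1/d)$.

Let $P^{(i)}$ be $P_{k+1}$ computed without $b_i$. Then $I-P_{k+1}=\sum_{i\le k+1}P^{(i)}b_i\otimes b_i/|P^{(i)}b_i|^2$, so
$$
E\operatorname{tr}S(I-P_{k+1})=(k+1)E(X/Y)=E\operatorname{tr}(I-S)P_k+O(1).
$$
The left side equals $k+1-\Psi(x)+E\operatorname{tr}(I-S)P_{k+1}$. Thus $\Psi(x)=k+O(1)$, and $Et_k\sim1/(4k)$. Since $x\Psi'(x)\ge cd$ for $x\asymp d^2$, we also get $x_dEt_{d-1}/d=1+O(1/d)$.

Finally, $s_k$ is nonincreasing in $k$. Sum (A.1) over $k$ between $d-1$ and $(1\pm\eta)d$, and let $\eta\downarrow0$. This gives $16d^3s_{d-1}\to1$ in probability. Given $Q_{d-1}$, the variable $Y$ is a weighted sum of $\chi_1^2$ variables with mean $t_{d-1}$ and variance $2s_{d-1}$. Its weights satisfy $\|Q_{d-1}\|^2/s_{d-1}=O_p(1/d)$, and Lyapunov's theorem completes the proof. ∎

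Let $\xi\in\mathbb R^d$ be independent of $b_1,\dots,b_d\in L^2[0,1]$. For a fixed $h\in L^2[0,1]$, let $b$ have coordinates $b_i+\xi_ih$. Then $G=\xi'(\int bb')^{-1}\xi$ satisfies $1/G=\min\{\int(w'b)^2:w'\xi=1\}$. Rotating $\xi$ to the last axis gives
$$
G\overset d=|\xi|^2\big/\big|P_{d-1}(b_d+|\xi|h)\big|^2.\tag{A.2}
$$

*Proof of Proposition 3.1.* Here $h=0$, $|\xi|^2\sim\chi^2_d(\delta^2)$ and $\mu_j=(\pi j)^{-2}$. Thus $\Psi(x)=(\sqrt x\coth\sqrt x-1)/2$ and $x_d=4d^2(1+O(1/d))$. The numerator and denominator of (A.2) are independent, and each has asymptotic relative variance $2/d$. ∎

### A.2. An operator formulation

Let $\mathcal H=H^1[0,1]$, with $|f|^2=\int f^2+d^{-2}\int f'^2$. The embedding $J:\mathcal H\to L^2$ has singular values $(1+\pi^2j^2/d^2)^{-1/2}$, $j\ge0$, in the cosine basis. The reproducing kernel $k_r$ is nonnegative and solves $k_r-d^{-2}k_r''=\delta_r$ with Neumann conditions. It satisfies $|k_r|^2\le Cd$ and $\|k_r'\|_\infty\le d^2$. In particular, $\|f\|_\infty^2\le Cd|f|^2$.

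For a sample of size $n\asymp N$, put $k=\lceil Ns\rceil$, $m_k=\lfloor kn/N\rfloor$, and
$$
\varpi_t(s)=\frac kN\Big(\frac n{m_k}1\{t\le m_k\}-1\Big),\qquad\ell_t(f)=\int f-\int f'\varpi_t .
$$
We set $\varpi_t(s)=0$ for omitted $k$, and identify $\ell_t$ with a vector in $\mathcal H$. For Theorem 3.3, take $N=n$.

We have $f(r)=\int f-\int f'(s)(1\{r\le s\}-s)\,ds$. For $r\in((t-1)/n,t/n]$ and $\bar h=1+|h|$, it follows that
$$
E_hf(r):=\ell_{t+h}(f)-f(r)=\int\kappa_h(r,s)f'(s)\,ds,\qquad|\kappa_h|\le C1\Big\{|r-s|\le\frac{C\bar h}n\Big\}+\frac{C\bar h}{1+n(r\vee s)}.
$$
Here an index outside $[1,n]$ is replaced by the nearest endpoint. Put $\theta=\sqrt{d/n}$. The kernel $1/(r\vee s)$ is bounded on $L^2$ by Hardy's inequality, and $\operatorname{tr}J^*E_h=\iint\kappa_h(r,s)k_r'(s)$. Therefore
$$
\|E_h\|\le C\bar h\theta^2,\qquad\|E_h\|_F\le C\bar h\sqrt d\,\theta,\qquad|\operatorname{tr}J^*E_h|\le C\bar hd\theta^2.\tag{A.3}
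$$
Also $\|E_0f\|_\infty\le C\sqrt d\,\theta|f|$. Let $e_t=\ell_t/\sqrt d$, and write $\operatorname{av}$ for the average over $t$. Then
$$
|e_t|\le C,\qquad\operatorname{av}(e_t\otimes e_t)\le(C/d)I.\tag{A.4}
$$

Let $\mathbb K$ be a Euclidean space of dimension at most $d^C$. Call a random $z\in\mathbb K$ *regular* if, for all $y$ and $q$,
$$
\|\langle y,z\rangle\|_{L^q}\le C_qd^{-1/2}|y|,\qquad\|\,|z|\,\|_{L^q}\le C_q .
$$
Then $\|\,|Sz|\,\|_{L^q}\le C_qd^{-1/2}\|S\|_F$ for every operator $S$.

Let $z_t$ be a centered Bernoulli shift such that $z_t$ and $m^q(z_t-z_t^{(m)})$ are regular, for every $q$ and uniformly in $m$. Put $\Gamma_h=dE(z_0\otimes z_h)$ and $\Omega=\sum_h\Gamma_h$. Then $\|\Gamma_h\|+d^{-1}\|\Gamma_h\|_{\rm tr}\le C_q\bar h^{-q}$. We study the operator $A_0+P:\mathcal H\to\mathbb K$, where
$$
P=\theta\sum_tz_t\otimes e_t,\qquad A_0=d^{-1/2}\bar\delta\otimes\mathbf 1,\qquad|\bar\delta|^2\le C\sqrt d .
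$$
Its Brownian counterpart replaces $P$ with $\tilde Pf=d^{-1/2}\Omega^{1/2}\int f\,d\mathbb B$, where $\mathbb B$ is now standard in $\mathbb K$.

In case (I), $P$ is a sum of two independent operators of this form, and $\Omega$ is the sum of their long run covariances. Cumulants add, and the expansion below is applied to each summand in turn. We therefore write the proof for one.

Fix $\Pi:\mathbb K\to\mathbb R^d$ with $\|\Pi\|\le C$ and $\Pi\Omega\Pi^*=I$. For $A:\mathcal H\to\mathbb K$, define on $\mathcal H\oplus\mathbb R^d\oplus\mathbb K$
$$
H=\begin{pmatrix}I-J^*J&A^*\Pi^*&0\\ \Pi A&0&0\\-A&0&I\end{pmatrix},\qquad R=H^{-1},\qquad v=R\mathbf 1=(u,w,Au),\qquad g=\int u .
$$
Note that $R^*\mathbf 1=(u,w,0)$, and that $g$ depends only on $\Pi A$.

Suppose $\sqrt d\,\Pi Af=\xi\int f-\int f'b$. Then $g=\sup\{2\int f-d^{-2}\int f'^2:\Pi Af=0\}$. Minimizing $\int f'^2$ subject to $\int f=1$ and $\int f'b=\xi$ gives
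$$
d^2/g=\xi'\Big(\int bb'\Big)^{-1}\xi.\tag{A.5}
$$
For $A=A_0+\tilde P$, this is $W_d(|\Pi\bar\delta|)$.

### A.3. Cutoffs and their derivatives

Assume $d\le n^{1-\epsilon_0}$ for some $\epsilon_0>0$. Fix a scale $L$ with
$$
d^{\epsilon_0}\le L\le\sqrt d,\qquad\theta^2L\le C.
$$
Let $B$ be a deterministic operator that vanishes on $\mathcal H$, with $\|B\|\le C$ and $\|B\|_F^2\le C\sqrt d$. For a constant $\Lambda\ge1$, let $T$ be the self-adjoint dilation of $\Lambda^{-1}\operatorname{diag}(R-I,H-I)$. With $p=\lceil\log^2d\rceil$, define
$$
c_1=L(g-\tfrac14),\qquad c_2=L|Bv|^2/\Lambda,\qquad c_3=\frac Ld\int u^4,\qquad c_4=\operatorname{tr}T^{2p},
$$
$$
F(A)=\varphi(c_1)\chi(c_2)\chi(c_3)\chi(c_4).
$$
Here $\varphi$ is bounded with bounded derivatives, and $\chi$ is smooth with $1_{[0,1/2]}\le\chi\le1_{[0,1]}$ on $[0,\infty)$. Set $F=0$ where $H$ is singular. Then $F$ is smooth and supported on $\mathcal G=\{c_2,c_3,c_4\le1\}$. From now on, constants may depend on $\Lambda$ and $\varphi$.

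Fix $A\in\mathcal G$. Then $\|R\|+\|H\|\le C$ and $\|T\|_F\le d^C$. Splitting the spectrum of $|T|$ at $1/2$ shows that $\operatorname{tr}|T|^{2p-k}\le C_k$. Each derivative of $F$ is bounded by a power of $d$.

Moreover, $\|u\|_\infty^3\le\int|u|^3+3\int u^2|u'|\le Cd(d/L)^{1/2}$. By (A.3), the numbers $a_t=|\langle u,e_t\rangle|+d^{-1/2}$ therefore satisfy
$$
\max a_t\le CL^{-1/6},\qquad\operatorname{av}a_t^2\le C/d,\qquad\operatorname{av}a_t^4\le C/(dL).\tag{A.6}
$$

We differentiate in directions $\theta z_i\otimes e_{t_i}$, where the $z_i$ are regular and arbitrarily dependent. The symbol $\lesssim$ denotes a bound on every $L^q$ norm, up to a constant. A sequence written without its index, such as $a$, stands for its maximum over the $t_i$.

**Lemma A.2.** *Fix $k_0$. There are numbers $\mu_t\ge a_t$, depending on $A$, with $\max\mu_t\le C$ and $\operatorname{av}\mu_t^2\le C/d$, such that $\partial c_j\lesssim\theta\mu$ for all $j$, and for $2\le k\le k_0$,*
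$$
\theta^{-k}\partial^kc_j\lesssim\nu:=La^2+L^{1/2}\mu^2\quad(j=1,2),
$$
$$
\theta^{-k}\partial^kc_j\lesssim\nu':=L^{1/4}\mu^2+L^{1/2}a^2+La^4\quad(j=3,4).
$$

By (A.6), we have $\nu'\le C\nu\le CL^{2/3}$ and
$$
\operatorname{av}(\nu+\nu^2)\le CL/d,\qquad\operatorname{av}(\nu'+\nu'^2)\le C\sqrt L/d,\qquad\operatorname{av}\mu\nu\le C\sqrt L/d.\tag{A.7}
$$

*Proof.* A direction $\theta z\otimes e$ changes $H$ by $\dot H=\theta(z^+\otimes e+e\otimes z^-)$, where $z^+=(0,\Pi z,-z)$ and $z^-=(0,\Pi z,0)$. Hence $\partial^kR$ is a sum of boundedly many *strings*
$$
\pm\theta^k\langle q_1,Rp_2\rangle\cdots\langle q_{k-1},Rp_k\rangle\,Rp_1\otimes R^*q_k,\qquad(p_i,q_i)\in\{(z^+,e),(e,z^-)\}.
$$
The interior inner products are $\lesssim1$. An end applied to $\mathbf 1$ gives $\langle u,e\rangle\lesssim a$ or $\langle w,\Pi z\rangle\lesssim d^{-1/2}$. Thus $\partial c_1\lesssim\theta La/\sqrt d$, $\partial^kc_1\lesssim\theta^kLa^2$, and $|\partial^kv|\lesssim\theta^ka$.

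Regard $c_2$ and $c_3$ as functions of $v$. On $\mathcal G$, the $l$th derivative of $c_2$ has norm at most $CL^{l/2}$, $l\le2$. Since $\int f^4\le Cd|f|^4$, that of $c_3$ has norm at most $CL^{l/4}$, $l\le4$. Let $y$ be the normalized gradient of either function, and add $|\langle R^*y,e_t\rangle|$ to $\mu_t$; this is allowed by (A.4). Then $\langle y,\partial^kv\rangle\lesssim\theta^ka\mu$ and $\langle y,\partial v\rangle\lesssim\theta\mu/\sqrt d$. The chain rule gives the claims for $c_2$ and $c_3$.

The derivative $\partial^kc_4$ is a sum of $O(p^k)$ traces, each with $l\le k$ differentiated factors. Each trace splits into boundedly many terms
$$
\theta^k\,\zeta\prod_{i\le l}\langle y_i,T^{n_i}x_i\rangle,\qquad\sum_in_i=2p-l,\qquad\zeta\lesssim1.
$$
Here $x_i,y_i$ are images of the $z$'s and $e$'s under a bounded number of bounded operators. By the spectral theorem and Hölder's inequality, the product is at most a factor $\lesssim1$ times $\sum_i(|Sx_i|^2+|Sy_i|^2)$, where $S=|T|^{p-k_0/2}$. As $\|S\|_F\le C$, images of $z$ contribute $\lesssim1/d$. For an image $x$ of $e_t$, add $|Sx|$ to $\mu_t$, again using (A.4). Thus $\partial^kc_4\lesssim p^k\theta^k\mu^2$. For $k=1$, one of the two vectors is an image of $z$, so $\partial c_4\lesssim p\theta\mu/\sqrt d$. Powers of $p$ are $O(L^{1/4})$. ∎

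### A.4. The cumulant expansion

Let $\mathcal K_k(A)$ be the contraction of $\partial^kF(A)$ with the $k$th cumulant tensor of $P$. For a centered Gaussian operator $P^\circ$, either $\tilde P$ or one with the covariance of $P$, define $\mathcal K_2^\circ$ in the same way.

**Lemma A.3.** *There is $k_0=k_0(\epsilon_0)$ such that*
$$
|EF(A_0+P)-EF(A_0+P^\circ)|\le C\sup_{A\in\mathcal G}\Big\{|\mathcal K_2-\mathcal K_2^\circ|+\sum_{3\le k<k_0}|\mathcal K_k|\Big\}+o(1).
$$

*Proof.* Replace $z_t$ by $z_t^{(m)}$, with $m=\lceil n^\epsilon\rceil$ and $\epsilon$ small. This changes $EF$ and each $\mathcal K_k$ by less than any power of $1/n$. Put $\Delta_t=\theta z_t\otimes e_t$ and $A=A_0+\sqrt sP+\sqrt{1-s}P^\circ$, with $P^\circ$ independent of $P$. Gaussian integration by parts gives
$$
\frac d{ds}EF(A)=\frac1{2\sqrt s}\sum_tE\,\partial F(A)[\Delta_t]-\frac12E\mathcal K_2^\circ(A).
$$

Fix $t$ and put $U_j=\sqrt s\sum_{|t'-t|\le jm}\Delta_{t'}$. Let $\Xi$ be a random $k$-tensor built from the $\Delta_{t'}$ with $|t'-t|\le jm$ and from independent copies of them. Let $\Xi'$ be a fresh independent copy of $\Xi$. Since $A-U_{j+1}$ is independent of both,
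$$
E\,\partial^kF(A)[\Xi]=E\,\partial^kF(A)[E\Xi]+E\{\partial^kF(A)-\partial^kF(A-U_{j+1})\}[\Xi-\Xi'].
$$
Expand $\partial^kF(A-U_{j+1})$ about $A$, with remainder of order $k_0$. The resulting terms have the form of the left side, with larger $k$ and with $j+1$ in place of $j$. Starting from $\Xi=\Delta_t$ and iterating, we get
$$
E\,\partial F(A)[\Delta_t]=\sum_{k<k_0}E\,\partial^kF(A)[\Xi_k]+\text{remainders}.
$$
The tensors $\Xi_k$ are deterministic and do not depend on $F$. For polynomial $F$ of degree less than $k_0$ there is no remainder, and the classical moment–cumulant identity applies. By induction on the degree, $\Xi_k$ therefore equals $s^{(k-1)/2}\operatorname{cum}(\Delta_t,P,\dots,P)/(k-1)!$ up to symmetrization.

It remains to bound $O(nm^{k_0})$ terms $E|\partial^{k_0}F(A^\dagger)|$. Here $A^\dagger=A-\vartheta U_j$ with $0\le\vartheta\le1$ and $j\le k_0$, and the directions $\theta z_i\otimes e_{t_i}$ are independent of $A^\ddagger=A-U_{k_0+1}$. Outside an event whose probability is smaller than any power of $1/n$, all $|z|\le n^\epsilon$ and
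$$
\|A^\dagger-A^\ddagger\|\le Cn^{2\epsilon}\theta=o(1),\qquad|\langle w(A^\ddagger),\Pi z_i\rangle|\le n^\epsilon d^{-1/2}|w(A^\ddagger)|.
$$
(Set $w=0$ where $H$ is singular.) If $A^\dagger\in\mathcal G$, the resolvent identity gives $|\langle w(A^\dagger),\Pi z_i\rangle|\le Cn^{3\epsilon}L^{-1/2}$. Also $|\langle u(A^\dagger),e_{t_i}\rangle|\le CL^{-1/6}$ by (A.6).

Insert these bounds in the strings, and bound all other inner products by norms. This gives $|\partial^kc_j|\le Cn^{C_k\epsilon}(\theta L^{1/3})^k$ for every $k\ge1$. Since $\theta L^{1/3}\le C\theta^{1/3}\le Cn^{-\epsilon_0/6}$, the remainders total $o(1)$ if we first take $k_0$ large and then $\epsilon$ small. Integration over $s$ completes the proof. ∎

**Lemma A.4.** *For $P^\circ=\tilde P$, uniformly on $\mathcal G$, we have $|\mathcal K_2-\mathcal K_2^\circ|\le C\theta^2L+o(1)$. The first term is absent if $\varphi\equiv1$ and $B=0$.*

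*Proof.* Let $M_h=n^{-1}\sum_t\ell_t\otimes\ell_{t+h}-J^*J$, where $t$ and $t+h$ range over $[1,n]$. The expectations of $\langle y_1,Pf_1\rangle\langle y_2,Pf_2\rangle$ and of its Brownian counterpart differ by
$$
d^{-1}\sum_h\langle y_1,\Gamma_hy_2\rangle\langle f_1,M_hf_2\rangle.\tag{A.8}
$$
Now $M_h=J^*E_h+E_0^*J+E_0^*E_h$, up to boundary terms of trace norm at most $C\bar h\theta^2$. By (A.3),
$$
d\|M_h\|+\sqrt d\|M_h\|_F+|\operatorname{tr}M_h|\le C\bar hd\theta^2,\qquad\|M_h\|_{\rm tr}\le C\bar hd\theta^2\log(1/\theta).
$$
For the last bound, split $J$ after its first $n$ singular values. Use $\|E_h\|$ on the first part and $\|E_h\|_F$ on the second.

Let $\mathcal M(S)$ be the difference of the expectations of $\dot HS\dot H$ in directions $P$ and $\tilde P$; either $\dot H$ may be replaced by its adjoint. Suppose $\|S\|\le C$. By (A.8):

- blocks of type $P^*SP$ contribute $O(\theta^2)$, through $d^{-1}\|\Gamma_h\|_{\rm tr}\|M_h\|$;
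- blocks of type $PSP$ and $P^*SP^*$ contribute $O(\theta^2/d)$;
- blocks of type $PSP^*$ contribute at most $d^{-1}\sum_h\|\Gamma_h\|\,|\operatorname{tr}S_{11}M_h^*|$, where $S_{11}$ is the $\mathcal H$-block of $S$.

So $\|\mathcal M(S)\|\le C\theta^2\log(1/\theta)$. The logarithm can be dropped if $\|S_{11}\|_F$ or $\|S_{11}-I\|_F$ is $O(\sqrt d)$.

This improvement applies to $S=R$, because the upper left $2\times2$ block of $H$ differs from $I$ by $O(\sqrt d)$ in $\|\cdot\|_F$. It also applies to $S=R^*B^*BR$. Hence $\partial^2c_1$ and the Hessian term of $\partial^2c_2$ contribute $O(L\theta^2)$. The other terms of $\partial^2c_2$ and $\partial^2c_3$ contribute $O(\sqrt L\,\theta^2\log(1/\theta))=o(1)$.

For $c_4$, consider the form $\operatorname{tr}S_1\mathcal M(S_2)$. It is bounded by $C\theta^2\log(1/\theta)$ when one argument has unit trace norm and the other has unit operator norm. By interpolation, the same holds for any pair of conjugate Schatten norms. Since $\operatorname{tr}|T|^{2p-2}\le C$, the contribution of $\partial^2c_4$ is $O(p^2\theta^2\log(1/\theta))=o(1)$.

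Finally, each $\partial c_j$ is a linear form of trace norm at most $CL$. By (A.8), the products $\partial c_i\,\partial c_j$ contribute $O(L^2\theta^2/d)=o(1)$. ∎

**Lemma A.5.** *Uniformly on $\mathcal G$:*

(i) *$|\mathcal K_k|\le C\theta^2L(\theta L^{1/3})^{k-4}$ for $4\le k<k_0$.*

(ii) *If $L=\sqrt d$ and $B$ is suitably enlarged, then $|\mathcal K_3|\le C\theta\sqrt L$.*

*Proof.* Consider $\operatorname{cum}(z_{t_1},\dots,z_{t_k})$, and let $h$ be the largest gap between the ordered indices. If $h\ge1$, this cumulant vanishes when each $z_t$ is replaced by $z_t^{(h)}$. By multilinearity and the moment formula for cumulants, it is $\bar h^{-q}$ times a bounded linear combination of moment tensors of regular vectors. Here $q$ is arbitrary, so the sum over lag patterns converges. It therefore suffices to bound $n\operatorname{av}E|\partial^kF|$, with the lags fixed and the average taken over $t_1$.

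The derivative $\partial^kF$ is a sum of products of derivatives of the $c_j$, indexed by partitions of the $k$ directions. Note that $n\theta^2=d$.

(i) Suppose a partition has $j$ blocks of size at least two, so that $k\ge2j$. By Lemma A.2 and (A.7), its contribution is at most
$$
Cn\theta^k(L/d)L^{2(j-2)_+/3}\le C\theta^2L(\theta L^{1/3})^{k-4}.
$$

(ii) We need an average of order $\theta^3\sqrt L/d=\theta^3d^{-3/4}$. By (A.7), this holds for partitions with a singleton, and for $\partial^3c_3$ and $\partial^3c_4$. The gradient term of $\partial^3c_2$ is $\lesssim\theta^3\sqrt L\mu^2$, which also suffices.

For the Hessian term of $\partial^3c_2$, put $\sigma_t=|BRe_t|$. Then $\operatorname{av}\sigma_t^2\le Cd^{-1/2}$ and $|B\partial v|\lesssim\theta(d^{-1/4}a+d^{-1/2}\sigma)$. Hence
$$
L\langle B\partial v,B\partial^2v\rangle\lesssim\theta^3(d^{1/4}a^2+\sigma a),
$$
whose average is $O(\theta^3d^{-3/4})$.

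In $\partial^3c_1$, a string with an interior factor containing exactly one $z$ is $\lesssim\theta^3La^2d^{-1/2}=\theta^3a^2$. The only other strings have the form
$$
L\theta^3\langle u,e\rangle\langle e,Re\rangle\langle w,\Pi z_t\rangle\langle\Pi z_{t+h},R_{22}\Pi z_{t+h'}\rangle,
$$
where $R_{22}$ is the $\mathbb R^d$-block of $R$. We treat these with the cutoff $c_2$. Define
$$
\mathcal T_{hh'}w=E\big[\langle w,\Pi z_0\rangle\,\Pi z_h\otimes\Pi z_{h'}\big],\qquad\bar h=1+|h|+|h'| .
$$
For regular vectors $z_1,z_2,z_3$ in $\mathbb R^d$ and an independent copy $(\tilde z_i)$,
$$
\|E\langle w,z_1\rangle z_2\otimes z_3\|_F\le\sqrt d\cdot Cd^{-3/2}|w|,\qquad\|Ez_1\otimes z_2\otimes z_3\|_F^2=E\prod_i\langle z_i,\tilde z_i\rangle\le Cd^{-3/2}.
$$
By the first paragraph, $\mathcal T_{hh'}$ satisfies these bounds with an extra factor $\bar h^{-q}$. We may therefore append the map $w\mapsto(d\bar h^3\mathcal T_{hh'}w)_{h,h'}$ to $B$.

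On $\mathcal G$ we then have $\|\mathcal T_{hh'}w\|_F\le C\bar h^{-3}d^{-5/4}$, while $\|R_{22}\|_F\le C\sqrt d$. Summed over $t,h,h'$, the remaining strings contribute at most $Cn\theta^3Ld^{-3/4}\operatorname{av}a\le C\theta\sqrt L$. ∎

### A.5. The cutoffs under Brownian motion

**Lemma A.6.** *For $A=A_0+\tilde P$, we have $\lim_{\Lambda\to\infty}\liminf_nP(c_2,c_3,c_4\le1/2)=1$.*

*Proof.* First let $A_0=0$. Chevet's inequality gives
$$
E\|A\|\le d^{-1/2}\big(\|\Omega^{1/2}\|\,\|J\|_F+\|\Omega^{1/2}\|_F\big)\le C.
$$
In the normalized cosine basis, the columns of $\Pi A$ are independent standard Gaussian vectors, multiplied by $d^{-1/2}$ and by the singular values of $J$. With probability tending to one, the first $4d$ columns give $\Pi AA^*\Pi^*\ge cI$. Likewise, $|\Pi Af|\ge c|f|$ on the span of the first $\lfloor d/4\rfloor$ cosines.

Split $f\in\ker\Pi A$ at that frequency. Then $c|f_{\rm low}|\le\|\Pi A\|\,|f_{\rm high}|$, and $\langle f,(I-J^*J)f\rangle\ge c|f_{\rm high}|^2$. Thus $I-J^*J$ is coercive on the kernel of the uniformly surjective map $\Pi A$. Solving the saddle point system gives $\|R\|=O_p(1)$. On the event $\|T\|\le1/2$, we have $c_4\le d^C4^{1-p}\to0$.

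Changing the sign of column $j\ge1$ changes only the sign of the $j$th cosine coefficient of $u$. Khintchine's inequality then gives $\int u^4=O_p(1)$. The law of $w$ is rotation invariant. Given $\Pi A$, the vector $Au$ is centered Gaussian with covariance at most $C|u|^2I/d$, because $\Pi Au=0$. Hence $|Bv|^2=O_p(\|B\|_F^2/d)=O_p(d^{-1/2})$.

Adding $A_0$, whose norm is $O(d^{-1/4})$, changes $R$ by $O_p(d^{-1/4})$. All the bounds persist, using $\int f^4\le Cd|f|^4$. ∎

Suppose now that $L=\sqrt d$ and $d=o(n^{2/3})$, so that $\theta^2L\to0$. Lemmas A.3–A.5 give $EF(A_0+P)-EF(A_0+\tilde P)\to0$. Taking $\varphi\equiv1$ and using Lemma A.6, we see that the cutoffs have a negligible effect on the data as $\Lambda\to\infty$. Thus, for $A=A_0+P$,
$$
\|H\|+\|R\|=O_p(1),\qquad|Bv|=O_p(d^{-1/4}).\tag{A.9}
$$
Taking general $\varphi$ and using Proposition 3.1, along subsequences on which $\delta^2/\sqrt d$ converges, we obtain
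$$
2\sqrt d\,(\tfrac14-g)-\frac{\delta^2}{2\sqrt d}\to^dN(0,1),\qquad\delta=|\Pi\bar\delta|.\tag{A.10}
$$

### A.6. Estimated eigenfunctions

Let $\varsigma$ be the diagonal matrix with entries $\varsigma_k=\min\{1,(K/k)^{(1+\beta)/2}\}$, so that $\sum\varsigma_k^2\le CK$. Put $K^*=\lceil K^{1+6/\beta}\rceil$. Then $\sum_{j\vee k>K^*}\varsigma_j^2\varsigma_k^2\le CK^{-4}$. Define
$$
A_\infty f=\sqrt{N/d}\;\varsigma\Big\{N_1^{-1}\sum_t\ell_t^X(f)x_tx_t'-N_2^{-1}\sum_t\ell_t^Y(f)y_ty_t'\Big\}\varsigma,
$$
where $\ell^X_t$ and $\ell_t^Y$ correspond to $n=N_1$ and $n=N_2$.

Let $\mathbb K$ be the space of symmetric $K^*\times K^*$ matrices. Let $A$ be the truncation of $A_\infty$ to $\mathbb K$, and let $\Pi M=\omega^{-1/2}M_{11}$. Since $\operatorname{av}\ell_t=\mathbf 1$, Assumptions 3.1 and 3.2 show that $A$ has the form of Section A.2, with $\bar\delta$ the truncation of $\varsigma D\varsigma$. Also $\|A_\infty-A\|=O_p(K^{-2})$.

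Write $N^{-1}(\sum x_tx_t'+\sum y_ty_t')=I+\eta$, so that $E\eta=0$. Put
$$
\tau=\sqrt{K/N},\qquad\sigma=K\sqrt{N^{-1}\log K},\qquad\bar r=1+\sup_{j\le K<k}r_{kj}/\varsigma_k^2\le CK .
$$
We write $\circ$ for the entrywise product.

**Lemma A.7.** *Suppose $K\le\sqrt N$. Let $b$ be symmetric with $|b_{jk}|\le CK^{1/3}\varsigma_j\varsigma_k$ and $\sup_j\sum_kb_{jk}^2\le CK$. Then $\|b\circ\eta\|=O_p(\tau)$.*

*Proof.* We use Theorem 1.4 of Bandeira, Boedihardjo and van Handel [1], simplified by Young's inequality. If $S$ is a sum of independent centered symmetric $l\times l$ matrices of norm at most $R_0$, then
$$
E\|S\|\le C\big\{\|ES^2\|^{1/2}+\|\operatorname{Cov}(S)\|^{1/2}\log^{3/2}l+R_0\log^2l\big\}.
$$
Here $\operatorname{Cov}(S)$ is the covariance matrix of the entries of $S$.

Truncate at $l=K^*$, at a cost $o_p(\tau)$. Pass to $m$-dependent versions with $m=\lceil N^\epsilon\rceil$, and consider odd and even blocks of length $m$ separately. Truncate each block sum at Frobenius norm $N^{2\epsilon-1}K^{4/3}$ and recenter. These two steps have negligible effect, by Assumption 3.2.

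That assumption also gives $\operatorname{Var}\langle M,S\rangle\le C\|b\circ M\|_F^2/N$. Hence $\|ES^2\|\le CK/N$ and $\|\operatorname{Cov}(S)\|\le CK^{2/3}/N$. Since $\log l=O(\log K)$, all three terms are $O(\tau)$ for small $\epsilon$. ∎

**Lemma A.8.** *Suppose $\sigma\to0$ and $\bar r\tau\to0$. With probability tending to one, the span of $\hat\phi_1,\dots,\hat\phi_K$ is that of the columns of $\operatorname{diag}(\lambda_j^{-1/2})\binom I\Theta$, in the basis $(\phi_j)$. Here $\Theta=r\circ\psi$ and $\|\varsigma(\psi-\eta_{21})\|_F=O_p(\tau\sigma)$.*

*Proof.* The pooled covariance has matrix $\operatorname{diag}(\lambda_j^{1/2})(I+\eta)\operatorname{diag}(\lambda_j^{1/2})$. Multiplying out shows that the stated subspace is invariant when
$$
\psi=\eta_{21}+\eta_{22}\Theta-(\psi+\Theta)(\eta_{11}+\eta_{12}\Theta).
$$
Lemma A.7 gives $\|\varsigma\eta\varsigma\|=O_p(\tau)$. Assumption 3.3 gives $\sum r_{kj}^2/\varsigma_k^2\le CK^2\log K$. On the ball $\|\varsigma(\psi-\eta_{21})\|_F\le\sigma/\bar r$, we therefore have $\|\varsigma\psi\|_F+\|\varsigma^{-1}\Theta\|_F=O_p(\sigma)$.

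In the norm $\|\varsigma\,\cdot\,\|_F$, the right side is then within $O_p(\tau\sigma)$ of $\eta_{21}$ and has Lipschitz constant $O_p(\bar r\tau)$. The contraction principle gives a solution. The corresponding columns are square summable, since $\lambda_k\le\lambda_1r_{k1}$ and $r_{kj}\le\lambda_k/(\lambda_K-\lambda_{K+1})$.

The same construction applies to $s\eta$, continuously in $s\in[0,1]$. Put $\lambda_*=(\lambda_K+\lambda_{K+1})/2$ and $S=\operatorname{diag}(\lambda_j/|\lambda_j-\lambda_*|)^{1/2}$. Then $S^2\le C\bar r\varsigma^2$, so $\|S\eta S\|=O_p(\bar r\tau)=o_p(1)$. Hence $\lambda_*$ is not an eigenvalue for any $s$. By continuity, the invariant subspace remains the leading $K$-dimensional eigenspace. ∎

Put $\bar\Theta=\varsigma^{-1}\Theta$ and
$$
\mathcal EM=\omega^{-1/2}(\bar\Theta'M_{21}+M_{12}\bar\Theta+\bar\Theta'M_{22}\bar\Theta).
$$
By Lemma A.8 and (A.5), $G_N=d^2/\hat g$, where $\hat g$ is $g$ computed with $(\Pi+\mathcal E)A_\infty$ in place of $\Pi A$. If $\|H\|+\|R\|=O_p(1)$ and $\|\bar\Theta\|=o_p(1)$, the resolvent identity gives
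$$
\hat g-g=-2\langle w,\mathcal EAu\rangle+O_p\big(|\mathcal E^*w|^2+|\mathcal EAu|^2+K^{-2}\big).\tag{A.11}
$$

### A.7. Proofs of the theorems

*Proof of Theorem 3.3.* Take $\mathbb K=\mathbb R^d$, $\Pi=I$, $z_t=d^{-1/2}\Omega^{-1/2}(Z_t-\mu)$ and $\bar\delta=\sqrt n\,\Omega^{-1/2}\mu$. The result follows from (A.5), (A.10), Proposition 3.1 and Pólya's theorem. ∎

*Proof of Theorem 3.1.* In the same way, it suffices to show that $\hat g-g=o_p(1/K)$. Here $\tau=o(1/K)$, so Lemma A.8 applies.

Let $\pi_j=1+(K/|j-K-\frac12|)^{1/3}$, and let $\pi$ be the corresponding diagonal matrix. Then $\max\pi_j\le CK^{1/3}$ and $\sum_{j\le2K}\pi_j^2\le CK$.

The weights $b_{kj}=r_{kj}/(\varsigma_k\pi_k\pi_j)$ are at most $C\{K/(k-j)\}^{1/3}$ for $k\le2K$, and at most $C\varsigma_k$ for $k>2K$. Their symmetric extension satisfies the conditions of Lemma A.7. Together with Lemma A.8, this gives
$$
\|\pi^{-1}\bar\Theta\pi^{-1}\|\le\|b\circ\eta_{21}\|+CK^{1/3}\|\varsigma(\psi-\eta_{21})\|_F=O_p(\tau).
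$$
Consequently $\|\bar\Theta\pi^{-1}\|+\|\pi^{-1}\bar\Theta\|=O_p(K^{1/3}\tau)$ and $\|\bar\Theta\|=O_p(K^{2/3}\tau)$.

Put $W=\omega^{-1/2}w$ and $M=Au$. The map sending $v$ to $\pi W$ and to the rows $K<k\le2K$ of $\pi M_{21}$ has operator norm $O(K^{1/3})$ and squared Frobenius norm $O(K^2)$. We may thus take $d^{-1/4}$ times this map as $B$. On the remaining rows $\pi_k\le2$. So (A.9) yields
$$
\|\pi W\|_F+\|\pi M_{21}\|_F+\|M\|_F=O_p(1).
$$
It follows that
$$
\operatorname{tr}(W\bar\Theta'M_{21})=O_p(\tau),\qquad\operatorname{tr}(W\bar\Theta'M_{22}\bar\Theta)=O_p(K\tau^2),
$$
$$
|\mathcal E^*w|+|\mathcal EAu|=O_p(K^{1/3}\tau+K^{4/3}\tau^2).
$$
By (A.11), $\hat g-g=o_p(1/K)$. ∎

*Proof of Theorem 3.2.* The case $c=0$ follows from Theorem 3.1. Let $c>0$ and $n=N/2$, and use the representation (II). Take $B=0$. Take $L=\sqrt d$ if $c<\infty$, and $L=N/d$ if $c=\infty$.

*Step 1: higher cumulants.* Exchanging the samples changes the sign of the process $z_t$, so its odd cumulants vanish. By Lemma A.5(i), $\mathcal K_k=o(1)$ for $k\ge5$. We claim that $\mathcal K_4=o(1)$ as well.

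By (A.7), partitions with a singleton or with a derivative of $c_3$ or $c_4$ contribute $O(\theta^2L^{3/4})=o(1)$. This leaves $\partial^4c_1$ and $\partial^2c_1\,\partial^2c_1$. A term in which no inner product contains two $z$'s contributes $O(n\theta^4L^2/d^2)=o(1)$.

Every other term has the form $\langle\Pi z_1,S\Pi z_2\rangle\,Q(z_3,z_4)$, with $S$ bounded and $Q$ bilinear. Its fourth cumulant is the covariance of the two factors, minus two terms that contain $\langle\Pi z_1,S\Pi\tilde z_2\rangle\lesssim d^{-1/2}$ with $\tilde z_2$ independent of $z_1$. The Gaussian Poincaré inequality gives $\operatorname{Var}\langle\Pi z_1,S\Pi z_2\rangle\le C/K$. For each lag pattern, the bound $C\theta^2L$ therefore improves by a factor $K^{-1/2}$. Dominated convergence over lags proves the claim.

Lemmas A.3, A.4 and A.6 with $\varphi\equiv1$ now show that the cutoffs are negligible for the data. In particular, $\|H\|+\|R\|=O_p(1)$. Apply Lemma A.3 again, with $P^\circ$ having the covariance of $P$, first for $\varphi\equiv1$ and then for general $\varphi$. It shows that $L(g-\frac14)$ has the same limit law under $P$ as under this $P^\circ$.

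*Step 2: eigenfunctions.* Here $r_{kj}\le2^{1+j-k}$, so $\bar r\le C$. Lemma A.8 gives $\|\bar\Theta\|=O_p(N^{-1/2}+\tau\sigma)$. This is $o_p(1/L)$, because $L\le C\min(K,N/K^2)$. By (A.11), $L(\hat g-g)=o_p(1)$.

*Step 3: the Gaussian model.* Under $P^\circ$, the $d$ coordinates are independent Gaussian series $Z_t$ with autocovariances $\rho^{2|h|}(1-\rho^2)/(1+\rho^2)$. For one coordinate, with partial sums $S_m$,
$$
\xi=n^{-1/2}S_n,\qquad\int b^2=n^{-2}\sum_{m<n}\upsilon_m(S_m-mS_n/n)^2,\qquad1\le\upsilon_m\le1+C/m .
$$
We have $\operatorname{Var}\xi=1+O(1/n)$, and the regression coefficient $h$ of $b$ on $\xi$ has norm $O(1/n)$. Let $\mathcal C$ be the covariance of $b-\xi h$.

Let $\mathsf L$ be the Laplacian of the path on $n$ vertices. Its nonzero eigenvalues are $l_j=4\sin^2(\pi j/2n)$, and $\sum_m(S_m-mS_n/n)^2=Z'\mathsf L^+Z$. The inverse covariance matrix of $Z$ equals $I+\kappa\mathsf L$ up to rank two, where $\kappa=\rho^2/(1-\rho^2)^2$. Apart from the weights $\upsilon_m$ and a perturbation of rank three, $\mathcal C$ therefore has eigenvalues $\{n^2l_j(1+\kappa l_j)\}^{-1}$.

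The finite rank perturbation changes $\Psi$ by $O(1)$. The weights change it by $O(\log n)$, since $0\le\partial\Psi/\partial\log\upsilon_m\le1$. With $l(s)=4\sin^2(s/2)$, we get, for $x\asymp d^2$,
$$
\Psi(x)=\frac n\pi\int_0^\pi\frac{x\,ds}{x+n^2l(1+\kappa l)}+O(\log n)=\frac{\sqrt x}2-\Big\{\frac{\rho^2}{1-\rho^4}+o(1)\Big\}\frac xn .
$$
To obtain the second equality, note that for $\kappa=0$ the first term equals $n\sqrt{x/(x+4n^2)}$. The correction follows by dominated convergence, because $\pi^{-1}\int_0^\pi\kappa/(1+\kappa l)\,ds=\rho^2/(1-\rho^4)$. Also $\log n=o(d^2/n)$.

Thus Lemma A.1 applies, with
$$
x_d=4d^2\Big[1+\Big\{\frac{16\rho^2}{1-\rho^4}+o(1)\Big\}\frac dN\Big].
$$
In (A.2), the term $|\xi|h$ has relative effect $O_p(\sqrt d/n+d^2/n^2)=o_p(d/N)$, by the bound on $\|P_{d-1}\mathcal CP_{d-1}\|$. Hence the Gaussian statistic, divided by $4d^2$, equals
$$
1+\frac{2\mathcal Z_d}{\sqrt d}+\Big\{\frac{16\rho^2}{1-\rho^4}+o_p(1)\Big\}\frac dN,\qquad\mathcal Z_d\to^dN(0,1).
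$$
By Steps 1 and 2, $L\{G_N/(4d^2)-1\}$ has the limit law implied by this expansion. Proposition 3.1 gives $w_{d,\alpha}/(4d^2)=1+(2z_\alpha+o(1))/\sqrt d$. Comparing the two proves the theorem, for finite and for infinite $c$. ∎
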